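\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}

\title{Optimal-Time Searches in $\delta$-Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A text of length $n$ with alphabet size $\sigma$ and substring complexity $\delta$ can be stored in $O(\delta L)$ words, where $L=\max\{1,\log\frac{n\log\sigma}{\delta\log n}\}$, and this is tight. The fastest known indexes of that size count the $\occ$ occurrences of a pattern of length $m$ in $O(m+\log^{2+\epsilon}n)$ time and locate them in $O(m+(\occ+1)\log^\epsilon n)$ time. Optimal times have so far required asymptotically more space.

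We give an index of $O(\delta L)$ words that counts in optimal $O(m)$ time on every text. It locates in optimal $O(m+\occ)$ time whenever $\delta\le n^{1-\Omega(1)}$, and in $O(m+\occ\,(\log n/L)^\epsilon)$ time in general. On every text, $O(\delta L^{1-\epsilon}\log^\epsilon n)$ words suffice to locate in optimal time. The indexes are built in $O(n\log n)$ expected time.

We do not obtain optimal space and optimal locating time together when $\delta=n^{1-o(1)}$. We prove that extending our range to $\delta\le n/f(n)$, for some $f(n)=n^{o(1)}$, is equivalent to solving two-dimensional range reporting on $N$ points in linear space, with $N^{o(1)}$ time per query plus constant time per reported point.
\end{abstract}

\section{Introduction}

Collections of similar genomes, or of successive versions of documents, contain far less information than their length suggests. A compressed index replaces such a text $T[1\dd n]$ by a structure whose size reflects its repetitiveness, and which can still \emph{count} and \emph{locate} the $\occ$ occurrences of a pattern $P[1\dd m]$. A suffix tree counts in $O(m)$ time and locates in $O(m+\occ)$ time. These times are optimal when the pattern is given with one symbol per word, and the question is how little space suffices to attain them.

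The size $\gamma$ of the smallest string attractor lower-bounds the output size of the usual dictionary compressors \cite{KP18}. The substring complexity $\delta$ \cite{RRRS13,CEKNP21} is at most $\gamma$. For an alphabet of size $\sigma$, let
\[
L=\max\Bigl\{1,\ \log\frac{n\log\sigma}{\delta\log n}\Bigr\}.
\]
Kociumaka, Navarro, and Prezza \cite{KNP23} showed that $O(\delta L)$ words suffice to represent $T$, and that no better bound holds in terms of $n$, $\sigma$, and $\delta$. This space is called \emph{$\delta$-optimal}, and it is always $O(\gamma\log(2n/\gamma))$. Optimal query times are known in space bounded by the number of Burrows--Wheeler runs or by the size of the CDAWG \cite{GNP20,BC17}, but both measures can be asymptotically larger than $\delta L$.

\paragraph{Our results.}
The closest earlier results are the following, where $\epsilon>0$ is any constant.
\begin{enumerate}
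\item Christiansen, Ettienne, Kociumaka, Navarro, and Prezza \cite{CEKNP21} locate in $O(m+(\occ+1)\log^\epsilon n)$ time and count in $O(m+\log^{2+\epsilon}n)$ time, using $O(\gamma\log(n/\gamma))$ space. They reach optimal time by multiplying the space by $\log^\epsilon n$ for locating and by $\log n$ for counting. They ask whether these factors can be avoided.
\item Kociumaka, Navarro, and Olivares \cite{KNO24} obtain the same four tradeoffs with $\delta L$ in place of $\gamma\log(n/\gamma)$. To our knowledge these are the best bounds to date.
\item Kosolobov \cite{Kos26} matches their locating time in $O(\delta\log(n/\delta))$ space, with a construction that also runs in compressed space.
\end{enumerate}

Let $\Delta=\min\{n/\delta,\ (\log n)/L\}$. We prove the following; see also Table~\ref{tab:results}.
\begin{enumerate}
\item In $\delta$-optimal space, we count in $O(m)$ time on every text (Theorem~\ref{thm:count}).
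\item In $\delta$-optimal space, we locate in $O(m+\occ\,\Delta^\epsilon)$ time, and in $O(\delta L\Delta^\epsilon)$ space we locate in $O(m+\occ)$ time (Theorem~\ref{thm:locate}). If $\delta\le n^{1-\eta}$ for a constant $\eta>0$, then $\Delta=O(1)$, so space and time are both optimal (Corollary~\ref{cor:opt}).
\item Optimal locating in $\delta$-optimal space extends to all texts with $\delta\le n/f(n)$, for some $f(n)=n^{o(1)}$, if and only if $N$ planar points admit a linear-space range reporting structure with query time $N^{o(1)}+O(K)$, where $K$ is the output size (Theorem~\ref{thm:equiv}). As far as we know, the existence of such a structure is open.
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{l|l|c|c}
Query & Source & Space & Time\\\hline
Count & \cite{KNO24} & $O(\delta L)$ & $O(m+\log^{2+\epsilon}n)$\\
 & \cite{KNO24} & $O(\delta L\log n)$ & $O(m)$\\
 & Theorem~\ref{thm:count} & $O(\delta L)$ & $O(m)$\\\hline
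Locate & \cite{KNO24} & $O(\delta L)$ & $O(m+(\occ+1)\log^\epsilon n)$\\
 & \cite{KNO24} & $O(\delta L\log^\epsilon n)$ & $O(m+\occ)$\\
 & Corollary~\ref{cor:tradeoff} & $O(\delta L)$ & $O(m+\occ\,\Delta^\epsilon)$\\
 & Corollary~\ref{cor:tradeoff} & $O(\delta L\Delta^\epsilon)$ & $O(m+\occ)$\\
 & Corollary~\ref{cor:opt}, $\delta\le n^{1-\Omega(1)}$ & $O(\delta L)$ & $O(m+\occ)$
\end{tabular}
\caption{Space in words and query time. The bounds of \cite{KNO24} are simplified by writing $\log n$ for $\log(\delta L)$ and $\log\delta$. It always holds that $\Delta=O(\log(\delta L))$.}
\label{tab:results}
\end{table}

\paragraph{Techniques.}
The indexes of \cite{CEKNP21,KNO24} search one grid of $O(\delta L)$ points for patterns of all lengths, and so they inherit the cost of general range searching. We use a separate grid of $O(\delta)$ points for each power of two. The grid for lengths near $m$ is allowed $O(m)$ time per query. If $m\le\log n$, its queries are nodes of tries of height $O(m)$. If $m>\log n$, it can use a range tree of fan-out about $m/\log n$. In both cases the tree gets shallower as $m$ moves away from $\log n$. Only a few grids are therefore expensive, and their extra space is absorbed in the sum over all lengths.

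Several ingredients come from earlier work. Our anchors (Section~\ref{sec:anchors}) are a variant of the synchronizing sets of Kempa and Kociumaka \cite{KK19}, who also used them in compressed space \cite{KK20,KK23}. They are counted (Section~\ref{sec:size}) by charging leftmost occurrences, as in \cite{KNP23}. Grouping runs by their root is standard \cite{CIKRRW14,KK19}. The grids use Chazelle's compressed range trees \cite{Cha88} and skip pointers of the kind used in compressed suffix arrays \cite{GV05,Rao02} and ball inheritance \cite{CLP11}. Grossi and Vitter \cite{GV05} already noted that long patterns allow cheaper reporting. The shortcuts of Section~\ref{sec:expand} follow the treatment of secondary occurrences in \cite{CN12,CEKNP21}.

What we add is a decomposition by pattern length whose total size stays $O(\delta L)$ (Section~\ref{sec:index}), reporting and counting structures whose costs are summable over all lengths (Sections~\ref{sec:index} and~\ref{sec:count}), and the equivalence of Section~\ref{sec:equiv}.

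\section{Basic Concepts}\label{sec:basic}

\paragraph{Strings and texts.}
The text $T[1\dd n]$ is over $\Sigma=[0\dd\sigma)$, with $2\le\sigma\le n^{O(1)}$. We \emph{pad} it by setting $T[i]=\#\notin\Sigma$ for all integers $i\notin[1\dd n]$. We write $\Occ(P)$ for the set of starting positions of $P$ in the padded text, $S^{rev}$ for the reverse of $S$, and $C+j=\{i+j:i\in C\}$.

Let $d_\ell$ be the number of distinct length-$\ell$ substrings of $T[1\dd n]$. Then $\delta=\max_{\ell\ge1}d_\ell/\ell$. With $\alpha=\log_\sigma n$ we have $L=\max\{1,\log(n/(\alpha\delta))\}$. Since $\alpha=\Omega(1)$, it holds that $L=O(\log(2n/\delta))$ and $\Delta=\Omega(1)$.

\paragraph{Periods and runs.}
A \emph{run} is a fragment, possibly infinite, whose shortest period $p$ is at most half its length and which cannot be extended in either direction keeping that period. We call $p$ its period. Its \emph{root} is its lexicographically least substring of length $p$. The periodicity lemma \cite{FW65} has these standard consequences:
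\begin{itemize}
\item a fragment of a run with at least $2p$ symbols has the same shortest period and root;
\item the root occurs in the run exactly every $p$ positions;
\item distinct runs with periods $p$ and $p'$ overlap in fewer than $p+p'$ positions.
\end{itemize}
The shortest period and the root of a string are computed in linear time \cite{CHL07}. The \emph{head} $f$ of a run $T[a\dd e]$ is the first position where its root occurs, so $a\le f<a+p$. Its \emph{body} is the number $b=e-f+1$. The left-infinite run of $\#$ has no head.

\paragraph{Karp--Rabin signatures.}
The signatures \cite{KR87} of all the length-$\ell$ fragments of $P$ are computed in $O(m)$ time. With a suitable modulus $n^{O(1)}$, a random signature function has, with constant probability, no collisions among equal-length substrings of the padded text of length $O(n)$. At construction time we verify this for the lengths we use, and retry if needed.

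\paragraph{Data structures.}
We use the following results. Each structure may take $O(1)$ further words, and is built in linear expected time from sorted input.
\begin{itemize}
\item A set of $r$ keys of $O(\log n)$ bits can be stored in $O(r)$ words with $O(1)$-time lookups \cite{FKS84} and $O(\log\log n)$-time predecessor searches \cite{Wil83}.
\item A \emph{monotone minimal perfect hash function} on such a set takes $O(r\log\log n)$ bits. In $O(1)$ time it returns the rank of any key of the set, and an arbitrary value on other keys \cite{BBPV09}.
\item A bitvector of length $r$ supports rank and select in $O(1)$ time using $O(r)$ bits \cite{Cla96}. Hence the \emph{Elias--Fano code} \cite{Eli74} stores $r$ increasing integers from $[1\dd U]$ in $O(r\log(2U/r))$ bits, with $O(1)$-time access.
\end{itemize}
By concavity, if $1\le r_i\le U_i$, $\sum r_i\le r$, $\sum U_i\le U$, and $r\le U$, then
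\begin{equation}\label{eq:logsum}
\textstyle\sum_i r_i\log(2U_i/r_i)=O(r\log(2U/r)).
\end{equation}

\begin{lemma}\label{lem:bookmark}
There is a structure of $O(\delta L)$ words with which any fragment of the padded text of length $O(n)$ can be extracted, in time linear in its length, from a \emph{bookmark} of $O(1)$ words.
\end{lemma}
\begin{proof}
The text is generated by a run-length context-free grammar of size $O(\delta L)$ \cite{KNP23}, which can be built in $O(n)$ expected time \cite{KNO24}. On any such grammar, a structure of proportional size extracts prefixes and suffixes of the expansion of any symbol in constant time per character \cite[App.~A.2]{CEKNP21}. A fragment of $T[1\dd n]$ of length at least two consists of a suffix of one child of its lowest covering parse tree node, some complete children, and a prefix of a later child. The bookmark holds the label of that node, the index of the first child, and the relevant lengths, including the amount of padding on each side. A single symbol is stored directly.
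\end{proof}

\paragraph{Model of computation.}
We work on the word RAM with $\Theta(\log n)$-bit words and the usual arithmetic. Space is in words unless stated otherwise, and logarithms are binary. Only the constructions are randomized: answers are always correct and query times are worst-case.

\section{Locally-Consistent Anchors}\label{sec:anchors}

The \emph{scales} are the powers of two $\tau=2,4,\dots,\tau_{\max}$, where $\tau_{\max}$ is the least power of two that is at least $\max\{n,4\}$. When $\tau$ is understood, we write $\lambda=8\tau$. The \emph{scale of a string} of length $m$ is the least scale with $m\le8\tau$. Thus $\lambda=O(m)$, and $m>4\tau$ unless $\tau=2$.

Fix $\tau\ge4$. The \emph{window} at $i$ is $W_i=T[i\dd i+\tau-1]$, and it is \emph{periodic} if it has a period at most $\tau/4$. A \emph{$\tau$-run} is a run of length at least $\tau$ and period at most $\tau/4$. Distinct $\tau$-runs overlap in fewer than $\tau/2$ positions. So each periodic window lies in exactly one $\tau$-run, and consecutive periodic windows lie in the same one. In particular, a $\tau$-run starts at $a$ if and only if $W_a$ is periodic and $W_{a-1}$ is not. A $\tau$-run cannot contain both $\#$ and a symbol of $\Sigma$, because it would then have a $\#$ between two symbols of $\Sigma$.

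\begin{definition}
Let $\pi$ be a total order on the distinct strings that occur as non-periodic windows. The set $A_\tau$ of \emph{anchors} consists of the positions $i$ that satisfy one of these conditions:
\begin{itemize}
\item[(A1)] none of $W_i,\dots,W_{i+\tau}$ is periodic, and $W_i$ or $W_{i+\tau}$ equals their minimum under $\pi$;
\item[(A2)] $W_{i-1}$ is periodic and $W_i$ is not;
\item[(A3)] $i$ is the head of a $\tau$-run.
\end{itemize}
For $\tau=2$ we set $A_2=[1\dd n]$.
\end{definition}

Note that $A_\tau\subseteq[2-\tau\dd n+1]$, and that each condition depends only on $T[i-\tau\dd i+2\tau-1]$.

\begin{definition}
The \emph{context} of position $i$ has \emph{left half} $T[i-\lambda\dd i-1]$ and \emph{right half} $T[i\dd i+\lambda-1]$. Its \emph{wide context} is $T[i-3\lambda\dd i+3\lambda-1]$. A \emph{class} of scale $\tau$ is a maximal set of anchors of $A_\tau$ with equal contexts. We call $N_\tau$ the number of classes.
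\end{definition}

The context of an anchor always contains a symbol of $\Sigma$. Since the context decides whether a position is an anchor, a class $C$ with context $X$ satisfies
\begin{equation}\label{eq:class}
C=\Occ(X)+\lambda.
\end{equation}
At scale $\tau_{\max}$ every context contains the whole text, so all the classes are singletons.

To find anchors inside a pattern we use \emph{witnesses}. For $\tau\ge4$, these are the following strings, each with an \emph{offset}:
\begin{itemize}
\item $T[i\dd i+2\tau-1]$, with offset $0$, for each $i$ satisfying (A1);
\item $T[i-1\dd i+\tau-1]$, with offset $1$, for each $i$ satisfying (A2);
\item $T[a-1\dd a+\tau-1]$, with offset $f-a+1$, for each $\tau$-run with start $a$ and head $f$.
\end{itemize}
If a witness with offset $o$ occurs at any position $j$, then $j+o\in A_\tau$. A class determines the witnesses of its members, so there are at most $3N_\tau$ distinct witnesses.

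\begin{lemma}\label{lem:witness}
Let $\tau\ge4$. If $P$ occurs in the padded text, $|P|\ge3\tau$, and $P$ has no period at most $\tau/4$, then $P$ contains a witness.
\end{lemma}
\begin{proof}
Consider the windows inside an occurrence of $P$. They are not all periodic, since they would then lie in one $\tau$-run. If some are periodic, take two consecutive windows of which exactly one is periodic. Their union is a witness of the second or third kind. If none is periodic, let $W_j$ be minimal among the first $2\tau$ of them. If $W_j$ is among the first $\tau$, then $j$ satisfies (A1), and otherwise $j-\tau$ does. In both cases the witness lies inside the occurrence.
\end{proof}

\section{Bounding our Anchors in terms of $\delta$}\label{sec:size}

\begin{lemma}\label{lem:size}
For each scale $\tau$, we can choose $\pi$ so that $|A_\tau|=O(n/\tau)$ and the anchors have $O(D_\tau)$ distinct wide contexts, where $D_\tau=\min\{\delta,\ n/\tau,\ \sigma^{49\tau}\}$. In particular, $N_\tau=O(D_\tau)$.
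\end{lemma}
\begin{proof}
Let $d'_\ell$ count the distinct length-$\ell$ substrings of the padded text that contain a symbol of $\Sigma$. Then $d'_\ell\le d_\ell+2\ell$ and $d_\ell\le\min\{\delta\ell,n,\sigma^\ell\}$. Hence $d'_\ell=O(\tau D_\tau)$ for $\ell\le49\tau$. This settles $\tau=2$, so let $\tau\ge4$.

Let $F$ be the set of positions whose wide context contains a symbol of $\Sigma$ and does not occur further left. This set does not depend on $\pi$, and $|F|=d'_{48\tau}$. The number of distinct wide contexts of anchors is $|A_\tau\cap F|$.

The starts of distinct $\tau$-runs are more than $\tau/2$ apart, and so are their ends. Thus any $\tau$ consecutive positions include $O(1)$ anchors of types (A2) and (A3), and there are $O(n/\tau)$ of them overall. Charge each such anchor $i\in F$ to the $\tau$ fragments of length $49\tau$ that start at $i-24\tau-j$, for $0\le j<\tau$. These fragments contain the wide context of $i$, so they are leftmost occurrences too. Each fragment is charged $O(1)$ times. Hence $F$ contains $O(d'_{49\tau}/\tau)=O(D_\tau)$ anchors of these types.

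For (A1), choose $\pi$ uniformly at random. Two equal windows at distance at most $\tau/4$ are periodic. So if $W_i,\dots,W_{i+\tau}$ are non-periodic, they include at least $\tau/4$ distinct strings, and $i$ satisfies (A1) with probability at most $8/\tau$. The expected number of such anchors is at most $8(n+\tau)/\tau$ overall, and at most $8|F|/\tau$ within $F$. By Markov's inequality, with probability at least $1/3$ both numbers are within three times these bounds.
\end{proof}

We fix such an order at every scale.

\begin{lemma}\label{lem:sum}
There is a set of $O(L)$ \emph{central} scales such that the values $N_\tau$ of the other scales add up to $O(\delta)$. Hence $\sum_\tau D_\tau$ and $\sum_\tau N_\tau$ are $O(\delta L)$. Moreover, $N_\tau\log(2|A_\tau|/N_\tau)=O(\delta L)$ for every $\tau$.
\end{lemma}
\begin{proof}
If $\delta\le n^{2/3}$, then $L=\Theta(\log n)$. We declare all scales central, and the claims follow from $D_\tau\le\delta$.

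Otherwise, the central scales are those with $\alpha/98<\tau\le n/\delta$, of which there are $O(L)$. For $\tau\le\alpha/98$ we have $D_\tau\le\sqrt n$. These scales contribute $O(\sqrt n\log n)=O(\delta)$ to the sum, and they satisfy the last claim. For $\tau>n/\delta$, the bounds $D_\tau\le n/\tau$ form a geometric series of sum $O(\delta)$. Finally, if $\tau>\alpha/98$, then $|A_\tau|\le cn/\alpha$ and $N_\tau\le c\delta$ for a constant $c$, so
\[
N_\tau\log\frac{2|A_\tau|}{N_\tau}\le N_\tau\log\frac{2n}{\alpha\delta}+N_\tau\log\frac{c\delta}{N_\tau}=O(\delta L).\qedhere
\]
\end{proof}

\section{An Index Based on our Anchors}\label{sec:index}

A query has three steps. We split the pattern at one position, find the classes that match the split, and expand those classes into text positions. We assume $1\le m\le n$.

\subsection{Splitting the pattern}\label{sec:split}

Let $P[1\dd m]$ have scale $\tau$, and let $0\le q<m$. A class of scale $\tau$ \emph{matches} $(P,q)$ if its left half ends with $P[1\dd q]$ and its right half begins with $P[q+1\dd m]$. Let $\mathcal M(P,q)$ be the set of matching classes. Since $m\le\lambda$, the sets $C-q$ for $C\in\mathcal M(P,q)$ partition the set of positions $j\in\Occ(P)$ with $j+q\in A_\tau$.

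We say that $P$ is \emph{periodic} if $\tau\ge4$ and its shortest period is at most $\tau/4$. Such a pattern can have occurrences far from every anchor, and we find those through the runs. A class of scale $\tau'\ge4$ is a \emph{run class} if one of its members is the head of a $\tau'$-run with body in $[4\tau'\dd8\tau')$. The context then contains that run and one more symbol on each side. So all the members of a run class $C$ are heads of runs with the same root and the same body $b_C$.

For each root $R$, let $\Lambda(R)$ list the run classes of all scales with root $R$, by decreasing body. A finite run with root $R$, $|R|\le\tau/4$, and body $b\ge4\tau$ has its head in exactly one class of $\Lambda(R)$. This is the class at the scale $\tau'\ge\tau$ with $4\tau'\le b<8\tau'$.

We store the witnesses of each scale, with their offsets, in a dictionary keyed by length and signature. A second dictionary, keyed in the same way, maps each root $R$ with nonempty $\Lambda(R)$ to that list and to a bookmark, which we use to verify a hit in $O(|R|)$ time. All this takes $O(\sum_\tau N_\tau)=O(\delta L)$ words.

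The next lemma applies to query patterns and also to contexts, which may contain $\#$.

\begin{lemma}\label{lem:split}
Let $P[1\dd m]$, of scale $\tau$, be a string over $\Sigma$ or the context of an anchor of scale $\tau/2$. In $O(m)$ time we can compute a split $q$ such that, if $P$ is not periodic,
\[
\Occ(P)=\bigsqcup_{C\in\mathcal M(P,q)}(C-q).
\]
If $P$ is periodic, with shortest period $p$ and root $R$, we also find $\Lambda(R)$, and
\begin{equation}\label{eq:split}
\Occ(P)=\bigsqcup_{C\in\mathcal M(P,q)}(C-q)\ \sqcup\bigsqcup_{C\in\Lambda(R)}\ \bigsqcup_{1\le c\le(b_C-m+q)/p}(C+cp-q).
\end{equation}
\end{lemma}
\begin{proof}
If $\tau=2$, then $P$ is over $\Sigma$ and we take $q=0$. Let $\tau\ge4$, so $m>4\tau$.

Suppose that $P$ is not periodic. We look up the signatures of all its fragments of lengths $\tau+1$ and $2\tau$ among the witnesses. If the fragment starting at $P[j]$ gives a hit with offset $o$, we set $q=j-1+o$. If there is no hit, we set $q=0$. When $P$ occurs, there is a hit by Lemma~\ref{lem:witness}. Every hit is then genuine, because the fragments of $P$ are substrings of the padded text. Hence $\Occ(P)+q\subseteq A_\tau$, as required. When $P$ does not occur, both sides are empty for any $q$.

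Suppose now that $P$ is periodic. Let $q\in[0\dd p)$ be such that $P[q+1\dd q+p]=R$. An occurrence $j$ of $P$ lies in a unique $\tau$-run. This run has root $R$, and it is finite because $P$ contains a symbol of $\Sigma$. Let $f$ be its head and $b$ its body. The position $i=j+q$ equals $f+cp$ for some $c\ge0$.

We claim that $i\in A_\tau$ if and only if $c=0$. The window $W_i$ lies inside the occurrence and is periodic, so (A1) and (A2) fail. Any $\tau$-run with head $i$ contains $T[i\dd i+\tau/2-1]$, so it is the run we are considering. This proves the claim. The first union in \eqref{eq:split} therefore gives exactly the occurrences with $c=0$.

For $c\ge1$, a run with root $R$, head $f$, and body $b$ contains an occurrence of $P$ at $f+cp-q$ if and only if $cp+m-q\le b$. This forces $b>m>4\tau$, so $f$ belongs to exactly one class of $\Lambda(R)$. Different pairs of a run and a value $c$ give different occurrences. The second union thus gives each remaining occurrence once.
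\end{proof}

The classes that contribute to the second union form a prefix of $\Lambda(R)$, so its terms can be generated in constant time each.

\subsection{Searching for the two sides of the split}\label{sec:grid}

Fix a scale and write $N=N_\tau$. Let $\X$ and $\Y$ be the compact tries of the reversed left halves and of the right halves of the classes. In each trie we attach every class as a leaf below the node that spells its half. Both tries have $O(N)$ nodes and height at most $\lambda+1$. A class becomes the \emph{point} $(x,y)\in[1\dd N]^2$ formed by its leaf ranks in $\X$ and $\Y$. Each node stores its string depth, its interval of leaves, and a dictionary of its children. Each class stores a bookmark of its context.

We search $\X$ for $P[1\dd q]^{rev}$ and $\Y$ for $P[q+1\dd m]$, reading only the branching symbols. We verify each result by extracting the context of one class below the node reached. In $O(\lambda)$ time, we either learn that no class matches or obtain nodes $u\in\X$ and $v\in\Y$, with intervals $[x_1\dd x_2]$ and $[y_1\dd y_2]$. Then $\mathcal M(P,q)$ is the set of points in $[x_1\dd x_2]\times[y_1\dd y_2]$.

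For a node $z$ of any tree whose leaves are the points, let $Y(z)$ be the increasing list of the $y$-coordinates below $z$. We cannot afford to store these lists explicitly. The following lemma adapts the skip pointers of \cite{Rao02,CLP11} to trees of arbitrary shape.

\begin{lemma}\label{lem:lists}
Consider a tree with $O(N)$ nodes whose leaves are the points, of height at most $h$, where $1\le h=O(\log n)$. Let $k$ be a constant, and let $s,t\ge1$ be integers with $(st)^k>h$. Using $O(sN)$ words, we can return any entry $Y(z)[i]$ in $O(t)$ time.
\end{lemma}
\begin{proof}
Let $B=st\ge2$. The \emph{order} of a node $z$ of depth $d\ge1$ is the largest $j$ such that $B^j$ divides $d$, so $j<k$. The \emph{jump} of $z$ leads to the ancestor $z'$ whose depth is the largest multiple of $sB^j$ smaller than $d$. At $z$ we store a pointer to $z'$ and the Elias--Fano code of the positions that the elements of $Y(z)$ have in $Y(z')$.

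A query follows jumps up to the root, translating $i$ in constant time at each step. At the root, $Y(z)[i]=i$. From a node of order $j$, at most $t$ jumps lead to a depth divisible by $B^{j+1}$. So there are at most $kt$ jumps.

For the space, charge each point $1+\log(|Y(z')|/|Y(z)|)$ for each of its non-root ancestors $z$, including itself. The terms $1$ add up to at most $h$. Each logarithm is the sum of $\log(|Y(\text{parent})|/|Y(\text{child})|)$ over the edges spanned by the jump. A jump of order $j$ starts at a multiple of $B^j$ and spans at most $sB^j$ edges. Hence an edge on the path of the point is spanned by at most $s$ jumps of each order from that path. The edge terms of the whole path add up to $\log N$. The total is $O(N(h+ks\log N))$ bits, plus $O(1)$ words per node.
\end{proof}

We call a scale \emph{short} if $\lambda\le\log n$, and \emph{long} otherwise. At short scales we work directly on the lists of $\X$.

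\begin{lemma}\label{lem:short}
At a short scale, using $O(N)$ words, we can find from $u$ and $v$ the range of positions of $Y(u)$ with values in $[y_1\dd y_2]$, in $O(\lambda)$ time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:lists} to $\X$ with $k=2$, $s=1$, and $t=\lfloor\sqrt{\lambda+1}\rfloor+1$. This gives access to the lists in $O(\sqrt\lambda)$ time. Their total length is $O(N\lambda)$.

Suppose $\lambda>\log^{1/3}n$. For each list, we keep every $\lceil\log n\rceil$-th element in a predecessor structure. This takes $O(N+N\lambda/\log n)=O(N)$ words. We find each endpoint of the range by a predecessor search and then a binary search between two samples. The time is $O(\sqrt\lambda\log\log n)=O(\lambda)$.

Suppose $\lambda\le\log^{1/3}n$. For each $u$, let $Z_u$ consist of the elements of $Y(u)$ and of the values $y_1$ and $y_2+1$ of every node $v$ that shares a point with $u$. A point has $O(\lambda)$ ancestors in $\Y$, so $\sum_u|Z_u|=O(N\lambda^2)$. We store a monotone minimal perfect hash function on $Z_u$, and a bitvector that marks the elements of $Y(u)$ in sorted $Z_u$. This takes $O(N\lambda^2\log\log n)=O(N\log n)$ bits, plus $O(N)$ words.

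If $u$ and $v$ share a point, two hash evaluations and two rank queries give the correct range. Otherwise they give an arbitrary result. We accept the result only if it is a nonempty valid range whose first entry lies in $[y_1\dd y_2]$, and otherwise we return the empty range. This test succeeds exactly when $u$ and $v$ share a point.
\end{proof}

At long scales we use a compressed range tree \cite{Cha88}. Let $\B$ be the balanced binary tree with all the points at depth $H=\lceil\log N\rceil$, ordered by $x$. Each internal node $z$ has a bitvector telling which child holds each element of $Y(z)$. This takes $O(N)$ words. By rank queries, a position or range of $Y(z)$ is mapped to the children in constant time. Starting from $[y_1\dd y_2]$ at the root, we obtain in $O(\log n)$ time the $O(\log n)$ \emph{canonical nodes} whose leaves partition $[x_1\dd x_2]$, each with the range of its list that falls in $[y_1\dd y_2]$.

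\subsection{Reporting the matching classes}

For a long scale, let $c_\tau=\max\{1,\lfloor\log(\lambda/\log n)\rfloor\}$. Define
\[
h_\tau=\begin{cases}\lambda+1&\text{if $\tau$ is short,}\\ \lceil(H+1)/c_\tau\rceil=O((\log n)/c_\tau)&\text{if $\tau$ is long.}\end{cases}
\]
In both cases $h_\tau=O(\min\{\tau,\log n\})$.

\begin{lemma}\label{lem:report}
For any constant $\epsilon>0$ and integer $t\ge1$, using $O(N_\tau(1+h_\tau^\epsilon/t))$ words, we can report from $u$ and $v$ the $K$ matching classes in $O(\lambda+tK)$ time.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:lists} with $h=h_\tau$, $k=\lceil1/\epsilon\rceil$, and $s=\lceil2h_\tau^\epsilon/t\rceil$. An array maps each $y$-coordinate to its class. At a short scale we apply the lemma to $\X$, and we read the entries in the range given by Lemma~\ref{lem:short}.

At a long scale, keep only the leaves of $\B$ and its nodes at depths divisible by $c_\tau$. They form a tree of height at most $h_\tau$, to which we apply the lemma. We replace each canonical node by its highest kept descendants, or by itself if it is kept, mapping its range down. This takes $O(2^{c_\tau}\log n)=O(\lambda)$ time. We then read the entries in all the resulting ranges.
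\end{proof}

The next bound is where it pays to separate the scales.

\begin{lemma}\label{lem:heights}
For any constant $0<\epsilon\le1/2$, it holds that $\sum_\tau N_\tau h_\tau^\epsilon=O(\delta L\Delta^\epsilon)$.
\end{lemma}
\begin{proof}
Since $h_\tau=O(\tau)$, the sum is $O(\sum_\tau\min\{\delta,n/\tau\}\,\tau^\epsilon)=O(\delta(n/\delta)^\epsilon)$.

It remains to prove the bound $O(\delta L^{1-\epsilon}\log^\epsilon n)$. The non-central scales contribute $O(\delta\log^\epsilon n)$ by Lemma~\ref{lem:sum}. So do the short scales, whose heights grow geometrically up to $O(\log n)$. There remain $O(L)$ central long scales, and at most two of them share a value of $c_\tau$. Their contribution is
\[
O\Bigl(\delta\sum_{c=1}^{O(L)}\Bigl(\frac{\log n}{c}\Bigr)^{\epsilon}\Bigr)=O(\delta L^{1-\epsilon}\log^\epsilon n).\qedhere
\]
\end{proof}

\subsection{Reporting the members of a class}\label{sec:expand}

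A context of one scale is a pattern of the next one. We can therefore store the result of searching for it.

\begin{lemma}\label{lem:expand}
Using $O(\delta L)$ words, we can list the members of any class $C$ in $O(|C|)$ time.
\end{lemma}
\begin{proof}
A singleton class stores its member. Let $C$ be any other class, with scale $\tau<\tau_{\max}$ and context $X$. Since $|X|=16\tau$, the string $X$ has scale $2\tau$. Let $q$ be its split. By \eqref{eq:class} and Lemma~\ref{lem:split}, $C$ is a disjoint union of shifted classes, which we call its \emph{children}. They all have larger scales: those in $\mathcal M(X,q)$ have scale $2\tau$, and those taken from $\Lambda(R)$ have body larger than $16\tau$.

With $C$ we store $q$, the list $\mathcal M(X,q)$, and, if $X$ is periodic, its period and a pointer to $\Lambda(R)$. The children can then be generated in constant time each.

To bound the space, take a stored pair $(C,C')$ with $C'\in\mathcal M(X,q)$. Choose $j\in C'$ and let $i=j-q+\lambda$, which belongs to $C$. As $|i-j|\le\lambda$, the context $T[j-2\lambda\dd j+2\lambda-1]$ of $C'$ lies inside the wide context of $i$. That wide context determines $C$, hence $q$, and hence $C'$. So there are $O(D_\tau)$ pairs at scale $\tau$ by Lemma~\ref{lem:size}, and $O(\delta L)$ overall by Lemma~\ref{lem:sum}.

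If $C$ has exactly one child, we also store a shortcut to its first descendant with at least two children, together with the accumulated shift. This descendant exists because $|C|\ge2$ and the classes of scale $\tau_{\max}$ are singletons. We list $C$ by a recursive traversal that adds up the shifts and takes every shortcut. The recursion tree has $|C|$ leaves. Each of its internal nodes has at least two children, or has a single child that does. It therefore has $O(|C|)$ nodes.
\end{proof}

\subsection{Construction}\label{sec:constr}

We build the grammar of Lemma~\ref{lem:bookmark} and its parse tree, of size $O(n)$, with constant-time lowest common ancestor queries. Each bookmark then takes constant time. We also build the suffix arrays of the text and of its reverse, with $O(n)$ padding symbols and constant-time longest common prefix queries. With these we can name and sort all the fragments of any one length in $O(n)$ time.

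Each scale then takes $O(n)$ expected time, apart from the sets $Z_u$:
\begin{enumerate}
\item Every $\tau$-run contains an aligned block of length $\tau/2$. We compute the shortest period of each such block and extend it. This gives the $O(n/\tau)$ $\tau$-runs, and their roots take $O(\tau)$ time each.
\item The anchors of type (A1) come from sliding-window minima. We redraw $\pi$ until the two conditions at the end of the proof of Lemma~\ref{lem:size} hold, which takes $O(1)$ expected attempts.
\item The names give the classes, the witnesses, the tries, and the check for signature collisions.
\item Splitting all the contexts takes $O(N_\tau\tau)=O(n)$ time. The pairs $(C,C')$ are found by scanning $A_\tau$ and testing whether $i-\lambda+q\in A_{2\tau}$. Shortcuts are filled in by decreasing scale.
\item The lists $Y(z)$ have total length $O(N_\tau\min\{\lambda,\log n\})=O(n)$. We obtain them, and all the jump codes, by inserting the points in increasing order of $y$ along their root paths.
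\end{enumerate}
The sets $Z_u$ are generated and radix-sorted in $O(n\lambda)$ time, and only for $\lambda\le\log^{1/3}n$. The lists $\Lambda(R)$ are obtained by sorting $O(n)$ classes. The total is $O(n\log n)$ expected time, and $\delta$ need not be known.

\begin{theorem}\label{thm:locate}
Let $T[1\dd n]$ have substring complexity $\delta$. For any constant $0<\epsilon\le1/2$ and integer $t\ge1$, there is an index of $O(\delta L(1+\Delta^\epsilon/t))$ words that locates the $\occ$ occurrences of any pattern $P[1\dd m]$ in $O(m+t\cdot\occ)$ time. It is built in $O(n\log n)$ expected time.
\end{theorem}
\begin{proof}
We split $P$ with Lemma~\ref{lem:split} and search the two tries, in $O(m)$ time. Lemma~\ref{lem:report} gives the $K\le\occ$ matching classes in $O(m+tK)$ time. If $P$ is periodic, we also generate the terms of the second union in \eqref{eq:split}. All these sets are nonempty and disjoint, so Lemma~\ref{lem:expand} lists them in $O(\occ)$ total time. The space follows from Lemmas~\ref{lem:sum} and~\ref{lem:heights}.
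\end{proof}

\subsection{Optimal search time}

The choices $t=\lceil\Delta^\epsilon\rceil$ and $t=1$ give the two ends of the tradeoff.

\begin{corollary}\label{cor:tradeoff}
For any constant $\epsilon>0$, we can locate in $O(m+\occ\,\Delta^\epsilon)$ time using $O(\delta L)$ words, and in $O(m+\occ)$ time using $O(\delta L\Delta^\epsilon)$ words.
\end{corollary}

If $\delta\le n^{1-\eta}$, then $L\ge\eta\log n-\log\log n$, so $\Delta=O(1)$ and the two ends coincide.

\begin{corollary}\label{cor:opt}
Let $\eta>0$ be a constant. Every text with $\delta\le n^{1-\eta}$ has an index of $O(\delta L)\subseteq O(\gamma\log(n/\gamma))$ words that locates in $O(m+\occ)$ time.
\end{corollary}

\section{Counting Pattern Occurrences}\label{sec:count}

Give each class the \emph{weight} $|C|$. By Lemma~\ref{lem:split}, we need the total weight of the matching classes and, for periodic patterns, the size of the second union in \eqref{eq:split}.

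\subsection{Adding up the matching classes}

Define $\theta_\tau=\lambda/\log n$ at short scales and $\theta_\tau=\sqrt{(\log n)/\lambda}$ at long scales. These values decay geometrically on both sides of $\lambda=\log n$, so $\sum_\tau\theta_\tau=O(1)$.

\begin{lemma}\label{lem:weights}
Let $N=N_\tau$ and $M=|A_\tau|$. Using $O(N+\theta_\tau N\log(2M/N))$ words, we can compute from $u$ and $v$ the total weight of the matching classes in $O(\lambda)$ time.
\end{lemma}
\begin{proof}
The \emph{prefix sums} of a node $z$ are the cumulative weights along $Y(z)$. The nodes of one depth hold at most $N$ points, of total weight at most $M$. By \eqref{eq:logsum}, the Elias--Fano codes of all their prefix sums take $O(N\log(2M/N))$ bits. The $O(1)$ extra words per node add up to $O(N)$.

At a short scale we store the prefix sums of all the nodes of $\X$. There are $O(\lambda)$ depths, which gives the claimed space. A query uses Lemma~\ref{lem:short} and subtracts two prefix sums.

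At a long scale, let $B=\lceil\sqrt{\lambda/\log n}\rceil$. We store two kinds of information in $\B$.
\begin{enumerate}
\item The leaves, and the nodes at depths divisible by $B$, store all their prefix sums. There are $O(1+(\log n)/B)$ such depths. Since $\log(2M/N)=O(\log n)$, this takes $O(N+(N/B)\log(2M/N))$ words.
\item Every node stores its prefix sums at the positions divisible by $B$. By \eqref{eq:logsum}, one depth takes $O((N/B)\log(2BM/N))=O(N+(N/B)\log(2M/N))$ bits. All the depths together take that many words.
\end{enumerate}
The weight of any entry of any list is found in $O(B)$ time, by following it down to a node of the first kind. Any prefix sum is a stored one plus fewer than $B$ weights, so it takes $O(B^2)$ time. We need two prefix sums at each canonical node, for a total time of $O(B^2\log n)=O(\lambda)$.
\end{proof}

By Lemma~\ref{lem:sum}, these structures take $O(\delta L+\delta L\sum_\tau\theta_\tau)=O(\delta L)$ words over all the scales.

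\subsection{Periodic patterns}

\begin{lemma}\label{lem:periodic}
Using $O(\delta L)$ words, we can compute the size of the second union in \eqref{eq:split} in $O(m)$ time.
\end{lemma}
\begin{proof}
Let $z=m-q\le8\tau$. By the proof of Lemma~\ref{lem:split}, the size is the sum of $\max\{0,\lfloor(b-z)/p\rfloor\}$ over the finite runs with root $R$ and body $b\ge4\tau$. For each scale $\tau$ and root $R$ with $p=|R|\le\tau/4$, we store a table with two kinds of entries.
\begin{enumerate}
\item For each $b\in[4\tau\dd8\tau)$ that is the body of a run with root $R$, we store the number of those runs.
\item For each residue $r=b\bmod p$ that arises among the runs with root $R$ and body $b\ge8\tau$, we store the number of those runs and the sum of their values $\lfloor b/p\rfloor$.
\end{enumerate}
Only nonempty tables are kept, in a dictionary keyed by the scale and an identifier of the root. A run of the second kind has $b\ge z$, and it contributes $\lfloor b/p\rfloor+\lfloor(r-z)/p\rfloor$. So one scan of the table gives the sum. The table has at most $4\tau+p=O(m)$ entries.

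At scale $\tau$, distinct entries of the first kind correspond to distinct run classes. For an entry of the second kind, take one of its runs and let $e$ be its last position. Then $e-\tau+2$ satisfies (A2). The context of this anchor contains the last window of the run, which determines both $R$ and $r$. Hence scale $\tau$ has at most $2N_\tau$ entries in all its tables, and Lemma~\ref{lem:sum} gives the space.
\end{proof}

The prefix sums are built in time linear in the length of the lists, and the tables by scanning the $\tau$-runs. Both take $O(n)$ expected time per scale. Combining Lemmas~\ref{lem:split}, \ref{lem:weights}, and~\ref{lem:periodic} with the trie searches of Section~\ref{sec:grid}, we obtain our result on counting.

\begin{theorem}\label{thm:count}
Let $T[1\dd n]$ have substring complexity $\delta$. There is an index of $O(\delta L)$ words that counts the occurrences of any pattern $P[1\dd m]$ in $O(m)$ time. It is built in $O(n\log n)$ expected time.
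\end{theorem}

\section{Weakly Compressible Texts and Range Reporting}\label{sec:equiv}

Corollary~\ref{cor:opt} leaves out the texts with $\delta=n^{1-o(1)}$. We now show that this gap is equivalent to a question in computational geometry.

In two-dimensional range reporting, we store $N$ points of $[1\dd N]^2$ so as to list the $K$ points inside a query rectangle. Constant time per point is known with $O(N\log^\epsilon N)$ words and query time $O(\log\log N+K)$ \cite{ABR00,CLP11}. It is also known with $O(N)$ words and query time $O(N^\epsilon+K)$ \cite{BM80}. We know of no linear-space solution with time $N^{o(1)}+O(K)$. The lower bounds for ball inheritance \cite{GL16} and for suffix array access \cite{KK26} concern single accesses, and they do not exclude such a solution.

Encoding points as a text is due to Chien et al.\ \cite{CHSTV15}, and Thankachan \cite{Tha26} applied it to suffix array queries. The additional step here is to spread the points over many scales, so that they use up the logarithmic factor in the space of the index.

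\begin{theorem}\label{thm:equiv}
The following statements are equivalent, with no restriction on construction time.
\begin{enumerate}
\item[(a)] For some $f(n)=n^{o(1)}$, every text with $\delta\le n/f(n)$ has an index of $O(\delta L)$ words that locates in $O(m+\occ)$ time.
\item[(b)] For some $f(n)=n^{o(1)}$, every text over four symbols with $\delta\le n/f(n)$ has an index of $O(\delta\log(2n/\delta))$ words that locates in $O(m+\occ)$ time.
\item[(c)] Two-dimensional range reporting can be solved with $O(N)$ words and query time $N^{o(1)}+O(K)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b).

\emph{(c) implies (a).} Let $Q=n^{o(1)}$, with $Q\ge2$, bound the additive term of (c) on all our grids, which have $O(n)$ points. At the scales with $\lambda\ge Q$, we replace Lemma~\ref{lem:report} by the structure of (c). It takes $O(N_\tau)$ words and $O(\lambda+K)$ time. At the other scales we use Lemma~\ref{lem:report} with $t=1$ and $\epsilon=1/2$. There are $O(\log Q)$ of them, so the calculation in Lemma~\ref{lem:heights} bounds their space by $O(\delta L+\delta\sqrt{\log n\log Q})$. Let $f(n)=2^{\sqrt{\log n\log Q}}\log n=n^{o(1)}$. If $\delta\le n/f(n)$, then $L\ge\sqrt{\log n\log Q}$, and the whole index takes $O(\delta L)$ words.

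\emph{(b) implies (c).} Let $N$ be large, and write the coordinates, decreased by one, as strings of $H=\lceil\log N\rceil$ bits. Set
\[
F=\max\bigl\{1,\max_{n\le N^2}f(n)\bigr\}=N^{o(1)},\qquad \ell=\lceil\log(FH)\rceil=o(\log N),\qquad M=N/\ell.
\]
Divide the points into $\ell$ groups, numbered from $0$, of $\Theta(M)$ points each. The \emph{record} of a point $(x,y)$ is the string $x^{rev}\,\$\$\,y$. Let $U_j$ be the concatenation of the records of group $j$. Let $\phi_j$ be the morphism that appends $2^j-1$ copies of a fourth symbol $\square$ to every symbol. Our text is
\[
T=\phi_0(U_0)\,\phi_1(U_1)\cdots\phi_{\ell-1}(U_{\ell-1}),
\]
of length $n=\Theta(MH2^\ell)$. Thus $N\le n\le N^2$, and the word size is $\Theta(\log N)$.

We claim that $\delta=O(M)$. Fix a length $\kappa$. At most $\ell\kappa$ fragments of that length cross a border between groups. Let $e_j$ be the number of distinct length-$\kappa$ substrings of $\phi_j(U_j)$, and let $r=\kappa/2^j$.
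\begin{itemize}
\item If $r<1$, such a substring has at most one symbol other than $\square$, so $e_j/\kappa\le4$.
\item If $1\le r\le H/4$, the substring is determined by one of $2^j$ offsets and by at most $r+2$ symbols of $U_j$. So $e_j/\kappa\le3^{r+2}=O(N^{0.4})$.
\item If $r>H/4$, we use $e_j\le|\phi_j(U_j)|$, which gives $e_j/\kappa=O(MH/r)$. These bounds form a geometric series in $j$, of sum $O(M)$.
\end{itemize}
Hence $d_\kappa/\kappa=O(\ell N^{0.4}+M)=O(M)$, as claimed.

It follows that $n/\delta=\Omega(H2^\ell)=\Omega(H^2F)$, which exceeds $f(n)$ for large $N$. So (b) gives an index for $T$. As $\delta=O(M)$, its size is
\[
O(\delta\log(2n/\delta))=O(M\log(n/M))=O(M(\ell+\log H))=O(N).
\]
We also store the points in an array, in text order, and the starting position of each group.

A query rectangle is a disjoint union of $O(H^2)$ products of dyadic intervals. Each product asks for the points whose coordinates begin with given bit strings $X$ and $Y$. For each $j$, we locate $\phi_j(X^{rev}\,\$\$\,Y)$. This pattern contains $\$\,\square^{2^j-1}\,\$$, which occurs in $T$ only at the centers of the records of group $j$. Its occurrences therefore correspond one-to-one to the points of group $j$ in the product. Each occurrence gives the index of its record by a subtraction and a division. The patterns have total length $O(H^32^\ell)=N^{o(1)}$, so the query takes $N^{o(1)}+O(K)$ time.
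\end{proof}

Taking $f=1$ in this proof shows that optimal locating in $O(\delta\log(2n/\delta))$ space on \emph{all} texts would give linear-space range reporting in $O(\log^4N+K)$ time.

\section{Conclusions}

Counting in optimal time needs no more space, in the worst case over texts with given $n$, $\sigma$, and $\delta$, than storing the text. The same holds for locating when $\delta\le n^{1-\Omega(1)}$. For the remaining texts, the overhead $\log^\epsilon n$ of earlier indexes drops to $\Delta^\epsilon$, and it can be paid either in space or in time per occurrence.

\paragraph{Future work.}
\begin{itemize}
\item We have neither proved nor refuted the three equivalent statements of Theorem~\ref{thm:equiv}. Refuting them requires a lower bound for range reporting that survives an additive $N^{o(1)}$ term in the query time.
\item Our construction is slower than that of \cite{KNO24} by a logarithmic factor and, unlike that of \cite{Kos26}, it does not run in compressed space. Removing either drawback would be useful.
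\item If the pattern is packed, it can be read in $O(1+m/\log_\sigma n)$ time. We do not know how close to this one can get in $\delta$-optimal space; see the conjecture in \cite{Kos26}.
\end{itemize}

\end{document}
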